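\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}\def\cL{{\mathcal L}}\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}\def\cV{{\mathcal V}}\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}\def\fY{{\mathfrak Y}}
\def\oX{\overline X}\def\oB{\overline B}\def\oS{\overline S}
\def\dbar{\bar\partial}\def\ddb{i\partial\bar\partial}
\def\dto{\dashrightarrow}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Log}{Log}
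\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Specialness and isotriviality]{Specialness and Isotriviality for Regular Foliations with Arbitrary Compact Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be a regular foliation with compact leaves on a Zariski open subset of a compact manifold of Fujiki's class $\cC$. We prove that if the orbifold base of $\cF$ is special, then the holonomy covers of all the leaves have bimeromorphic rational quotients. In the K\"ahler case, the covers themselves are isomorphic if the leaves have semi-ample canonical bundle. More generally, the moduli map of the rational quotients is either constant or of general type. The first and last statements use the recently established existence of good minimal models for non-uniruled compact K\"ahler manifolds. This answers the questions of Amerik and Campana on non-polarised leaves and on quasi-K\"ahler manifolds.
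\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The variation of a smooth family of canonically polarised manifolds is constrained by the geometry of its quasi-projective base. Viehweg and Zuo \cite{VZ} detected this variation by a positive subsheaf of logarithmic symmetric differentials. Campana and P\u aun \cite{CP} deduced that the base is of Log-general type when the variation is maximal. Campana \cite{Ca11} conjectured the finer statement that a family over a \emph{special} base is isotrivial. This was proved by Jabbusch and Kebekus \cite{JK} up to dimension three, and by Taji \cite{T16} in general. For smooth projective families whose fibres have good minimal models, the case of maximal variation is due to Popa and Schnell \cite{PS}, and birational isotriviality over a special base to Taji \cite{T23} (see \cite{WW} for fibres of general type).

Amerik and Campana \cite{AC} allowed multiple fibres. They considered a regular foliation with compact leaves on a quasi-projective manifold $X$, and proved isotriviality when the orbifold base is special and the canonical bundle of the leaves is ample or trivial. They asked for two extensions: to leaves whose canonical bundle is semi-ample or merely pseudo-effective, and to quasi-K\"ahler $X$. For quasi-projective $X$ the first question is within reach of \cite{T23}, which is applied to characteristic foliations in \cite{AC23}. All these works rely on a polarisation of the fibres.

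We obtain both extensions, and in fact make no assumption on the leaves. The manifold $X$ is only required to be Zariski open in a compact manifold of class $\cC$. If the orbifold base is special, the holonomy covers of \emph{all} the leaves have bimeromorphic rational quotients (Theorem \ref{main}). In particular, these covers are bimeromorphic to each other when they are not uniruled. They are isomorphic when $X$ is quasi-K\"ahler and the leaves have semi-ample canonical bundle.

This follows from Theorem \ref{family}: if a family of manifolds with good minimal models is meromorphically \emph{dominated} by a smooth family, then its moduli map is constant or of general type. The proof of that theorem uses only published results. To apply it to arbitrary leaves, one needs good minimal models for their rational quotients, and for this we quote recent preprints (Theorem \ref{gmm}).

Neither a moduli scheme nor an ample line bundle is available here, so we work with metrics. In \S\ref{swp} we define a semi-positive $(1,1)$-form on the base, whose null leaves carry bimeromorphically trivial families. It is the curvature of a fixed-point metric on the pluricanonical forms, a variant of Donaldson's canonically balanced metric \cite{Do} and of Lewis' normalisation \cite{Le}. Fu and Xiao \cite{FX} have recently studied such fixed-point metrics, their positivity, and the link between their curvature and variation. We claim no priority for this tool. The form of it that we need is derived from Berndtsson's formula \cite{Be} in the Appendix. In \S\ref{smod} we show that the null leaves are the fibres of a meromorphic map.

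In \S\ref{svz} we combine Viehweg's fibre products \cite{Vi} with the cyclic covers and Higgs fields of \cite{VZ}, and obtain a Finsler metric in the spirit of \cite{PTW}. The main new point is a direct $L^2$ estimate of this metric (Proposition \ref{bound}), for which domination by a smooth family of class $\cC$ is enough. In \S\ref{sorb} we descend to an orbifold base, as in \cite{JK,T16,AC}, and conclude by \cite{CP}. Multiple fibres are removed by the base-change of \cite{AC}.

\section{Foliations with compact leaves. Base-change}\label{sfol}

A compact complex space is of class $\cC$ if it is bimeromorphic to a compact K\"ahler manifold. This class is stable under products, subvarieties, meromorphic images and generically finite covers. The Barlet space of cycles of such a space has countably many irreducible components, and they are compact \cite{Fu82}.

A \emph{fibration} is a dominant meromorphic map between irreducible compact spaces whose general fibre is irreducible. ``General'' means outside a proper analytic subset, and ``very general'' means outside countably many of them. For a fibration $h:\oS\dto T$, we write $\cR_h\subset\oS\times\oS$ for the closure of the set of pairs lying in the same general fibre. It is irreducible.

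Let $\oX$ be a connected compact manifold of class $\cC$, let $D$ be a simple normal crossing divisor, and put $X=\oX-D$. Let $\cF$ be an everywhere regular holomorphic foliation on $X$ with compact leaves.

\begin{lemma}
The holonomy groups of $\cF$ are finite, and the general leaves are the general fibres of a fibration $\overline f:\oX\dto\oB$.
\end{lemma}

\begin{proof}
Some leaf has trivial holonomy \cite{EMT}. By Reeb stability the nearby leaves fill an open set, and they form an open subset of a component $\oB$ of the Barlet space of $\oX$. Since $\oB$ is compact, its members cover $\oX$ and have bounded volume. By analytic continuation and passage to the limit, they are tangent to $\cF$ in $X$. Thus every leaf is a component of a member, and the general member is a leaf. This gives $\overline f$. Finally, a bound on the volume of the leaves implies that the holonomy is finite \cite{Ep}.
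\end{proof}

By the holomorphic Reeb theorem (\cite{HV}, \cite[\S7]{AC}), each leaf has a saturated neighbourhood $X'/G$ of the following kind. The map $X'\to U'$ is a proper submersion onto a ball, and its fibres are the holonomy covers of the leaves. The finite group $G$ acts compatibly on both spaces, freely on $X'$ and faithfully on $U'$. The quotients $U'/G$ glue to the leaf space $B$, and $f:X\to B$ is proper.

\begin{lemma}[{\cite[Lemma 8.1]{AC}}]\label{basechange}
There is a holomorphic fibration $p:\cX\to\oX$, with $\cX$ a compact manifold of class $\cC$ bimeromorphic to $\cR_{\overline f}$, which is smooth over $X$. Its fibre over $x\in X$ is the holonomy cover of the leaf through $x$. If $\oX$ is K\"ahler, so is $\cX$.
\end{lemma}

\begin{proof}
Normalise $\cR_{\overline f}$, which is the closure of $X\times_BX$, and let $p$ be the first projection. After the \'etale base-change $X'\to X'/G$, the map $p$ becomes $X'\times_{U'}X'\to X'$. It remains to resolve the singularities lying over $D$.
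\end{proof}

\section{Specialness and rational quotients}

\begin{definition}
Let $D$ be a simple normal crossing divisor on a compact manifold $\oS$, and let $\mu:\oS\dto Z$ be a fibration with $d=\dim Z>0$. Let $\cL_\mu$ be the saturation of $\mu^*K_Z$ in $\Omega^d_{\oS}(\Log D)$. We say that $\mu$ is \emph{of general type} for $(\oS,D)$ if $\kappa(\oS,\cL_\mu)\geq d$.
\end{definition}

The powers of the line bundle $\cL_\mu$ are saturated too, so its Kodaira dimension is the number $\kappa^{sat}$ of \cite{AC}. The next definition is therefore \cite[Definition 4.1]{AC}.

\begin{definition}
The orbifold base of $\cF$ is \emph{special} if no fibration of the form $\nu\circ\overline f$, with $\nu:\oB\dto Z$, is of general type for $(\oX,D)$.
\end{definition}

A connected compact manifold $F$ of class $\cC$ has a \emph{rational quotient} $F\dto R$. It is an almost holomorphic fibration whose very general fibres are the equivalence classes for connectedness by chains of rational curves. The space $R$ is not uniruled, and it is bimeromorphic to $F$ if $F$ is not uniruled (\cite{Ca04}, \cite{GHS}). A fibration in class $\cC$ has a relative rational quotient, which induces the rational quotient of its very general fibre \cite[Appendix]{Ca04}.

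A \emph{good minimal model} of $R$ will mean a normal compact space $R'$ bimeromorphic to $R$, with canonical singularities, such that $mK_{R'}$ is Cartier and globally generated for some $m>0$.

\begin{theorem}[\cite{Ou,HW,OA1,OA2}]\label{gmm}
A non-uniruled compact K\"ahler manifold has a good minimal model. If its canonical bundle is nef, then this bundle is semi-ample.
\end{theorem}

Here the canonical bundle is pseudo-effective by \cite{Ou}, and the good minimal model is given by \cite[Corollary 1.2]{HW} (see also \cite{HL}). That result rests on the abundance theorem of \cite{OA1}, whose subadditivity hypothesis is proved in \cite{OA2}. These references are preprints.

\section{Isotriviality criterion}

Our main result is the following.

\begin{theorem}\label{main}
Let $\cF$ be a regular foliation with compact leaves on a Zariski open subset $X$ of a connected compact manifold $\oX$ of class $\cC$. Assume that its orbifold base is special.

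1. The holonomy covers of all the leaves have bimeromorphic rational quotients. In particular, if one leaf is not uniruled, all these covers are bimeromorphic to each other.

2. If $\oX$ is K\"ahler and the very general leaf has semi-ample canonical bundle, all these covers are isomorphic.
\end{theorem}

\begin{remark}
Theorem \ref{gmm} is used only in part 1, to know that the rational quotient of a very general leaf has a good minimal model. If one assumes this instead, the proof does not depend on Theorem \ref{gmm}. With Theorem \ref{gmm}, ``semi-ample'' may be replaced by ``nef'' in part 2.
\end{remark}

We deduce Theorem \ref{main} in \S\ref{sproof} from a statement which does not involve specialness.

\begin{theorem}\label{family}
Let $p:\cX\to\oS$ and $g:Y\to\oS$ be holomorphic fibrations between compact manifolds of class $\cC$, and let $\cX\dto Y$ be a dominant meromorphic map over $\oS$. Assume that $p$ is smooth over $S=\oS-D$, where $D$ is a simple normal crossing divisor, and that the very general fibre of $g$ has a good minimal model. Then there is a fibration $\mu:\oS\dto Z$ onto a projective manifold such that:

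1. $Y_s$ and $Y_{s'}$ are bimeromorphic for general $(s,s')\in\cR_\mu$;

2. $\mu$ factors through every fibration having property 1;

3. either $Z$ is a point, or $\mu$ is of general type for $(\oS,D)$.
\end{theorem}

Properties 1 and 2 determine $\mu$ up to bimeromorphic equivalence. We call it the \emph{moduli fibration} of $g$. Note that $g$ may have arbitrary singular fibres over $S$.

Until \S\ref{sproof} we keep the notation of Theorem \ref{family}. We may assume that $Y$ is K\"ahler and that $n=\dim Y-\dim\oS>0$.

\section{A Weil--Petersson form}\label{swp}

Let $R$ be a connected compact manifold and let $m\geq2$. Assume that $V=H^0(R,mK_R)$ has dimension $r>0$. For a Hermitian metric $h$ on $V$ with orthonormal basis $\tau_1,\dots,\tau_r$, put
$$b_h=\sum_j|\tau_j|^2,\qquad T(h)(\tau,\tau)=\int_R|\tau|^2\,b_h^{\frac1m-1}.$$
The integrand is a measure on $R$, bounded by $h(\tau,\tau)\,b_h^{1/m}$.

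\begin{lemma}\label{fixed}
There is a unique $h$ with $T(h)=h$. It is a bimeromorphic invariant of $R$, and $\int_Rb_h^{1/m}=r$.
\end{lemma}

\begin{proof}
The map $T$ is increasing, and $T(ch)=c^{1-1/m}T(h)$. Hence it contracts, by the factor $1-\frac1m$, the complete distance $\min\{c:e^{-c}h\leq h'\leq e^ch\}$. This gives existence and uniqueness. Invariance is clear, and the last formula is the sum of the equalities $T(h)(\tau_j,\tau_j)=1$.
\end{proof}

Let $S_m$ be the set of $s$ such that $Y_s$ is smooth and has a good minimal model on which $mK$ is Cartier and globally generated. Fix $m\geq2$ such that $S_m$ is not of measure zero. After blowing up $Y$, there is a dense Zariski open set $S^\circ\subset S$ over which:
\begin{itemize}
\item $g$ is smooth, and $\cE=g_*(mK_{Y/\oS})$ is locally free of rank $r>0$, with fibres $H^0(Y_s,mK_{Y_s})$;
\item $mK_{Y/\oS}=M+E$, where the line bundle $M$ is generated by $\cE$ and the fixed divisor $E$ has relative simple normal crossings.
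\end{itemize}
We shall shrink $S^\circ$ several times. Give each fibre of $\cE$ the metric of Lemma \ref{fixed}. The following is proved in the Appendix.

\begin{proposition}\label{curv}
This metric is smooth on $S^\circ$, and the curvature form $\varpi$ of $\det\cE$ is semi-positive. If $v\in T_sS^\circ$ and $\varpi(v,\bar v)=0$, then the Kodaira--Spencer class of $v$ maps to zero in $H^1(Y_s,T_{Y_s}(E_s))$.
\end{proposition}

\begin{lemma}\label{trivial}
There is a non-empty open set $U\subset S^\circ$, in the usual topology, with the following property. If $\varpi$ restricts to zero on a connected complex submanifold $P\subset U$, then the $Y_s$ are all bimeromorphic for $s\in P$ outside a proper analytic subset of $P$.
\end{lemma}

\begin{proof}
The sequences of blow-ups with smooth centres of the fibres $Y_s$ are parametrised by countably many complex manifolds mapping to $S^\circ$, namely strata of iterated relative Douady spaces \cite{Fu79}. By Sard's theorem, some $s_0\in S_m\cap S^\circ$ is a regular value of all these maps. Every such sequence on $Y_{s_0}$ then extends to the nearby fibres.

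Let $R'$ be a good minimal model of $Y_{s_0}$. Choose the sequence $\widetilde Y_{s_0}\to Y_{s_0}$ so that $q:\widetilde Y_{s_0}\to R'$ is holomorphic, and extend it to $\widetilde Y\to Y_U$ over a neighbourhood $U$ of $s_0$. Let $\widetilde E\subset\widetilde Y$ be the union of the exceptional divisors and of the inverse image of $E$. Then $\widetilde E_{s_0}$ lies in the base locus of $|mK|$. This locus is $q$-exceptional, because $R'$ is canonical and $|mK_{R'}|$ is free.

Canonical singularities are rational, so $q_*\cO=\cO$ and $R^1q_*\cO=0$. Under these conditions deformations blow down \cite[11.4]{KM}: after shrinking $U$, the map $q$ extends to $Q:\widetilde Y\to\cY$, where $\cY$ is proper and flat over $U$. Shrinking $U$ again, every $\cY_s$ is normal and every $Q_s$ is bimeromorphic. By semicontinuity, $Q(\widetilde E)$ has codimension at least two in every fibre.

Now let $P$ be as in the statement. Outside a proper analytic subset $\Sigma\subset P$, the sheaf $R^1g_*T_{Y_P/P}(E)$ is locally free and commutes with base-change. By Proposition \ref{curv}, vector fields on $P-\Sigma$ then lift, locally on the base, to sections of $T_{Y_P}(E)$. Such a lift defines a vector field on the normal space $\cY_P$ outside a subset of codimension two, hence everywhere. Integrating these fields shows that $\cY$ is locally trivial over the connected set $P-\Sigma$.
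\end{proof}

\section{The moduli fibration}\label{smod}

Consider the graphs of bimeromorphic maps $Y_s\dto Y_{s'}$, with $s,s'\in S^\circ$, as cycles on $Y\times Y$. Lying in a fibre of $Y\times Y\to\oS\times\oS$ is a closed analytic condition. Being reduced and irreducible is Zariski open, and the degrees over the two factors are locally constant. So these graphs form a countable union of sets $C_j^\circ$, each Zariski open in an irreducible compact space $C_j$ with a map $(\pr_1,\pr_2):C_j\to\oS\times\oS$. Let $\cR_j$ be the image of $C_j$.

Let $C'\subset C_j$ be an irreducible analytic subset meeting $C_j^\circ$. Over $C'$, the universal cycle is a bimeromorphic map between the two pull-backs of $Y$. By Lemma \ref{fixed},
\begin{equation}\label{inv}
\pr_1^*\varpi=\pr_2^*\varpi
\end{equation}
at the general point of $C'$. The same then holds on the regular part of the image of $C'$ in $S^\circ\times S^\circ$.

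\begin{proposition}\label{moduli}
There is a fibration $\mu:\oS\dto Z$ such that $\cR_\mu$ is one of the $\cR_j$, and $\ker d\mu=\ker\varpi$ on a non-empty open set. It has properties 1 and 2 of Theorem \ref{family}.
\end{proposition}

\begin{proof}
Shrink the set $U$ of Lemma \ref{trivial} so that $\ker\varpi$ has constant dimension $e$ on it. Since $\varpi$ is closed and of type $(1,1)$, this kernel defines a $C^\infty$ foliation with complex leaves. We may assume that $U$ is a flow box.

For a plaque $P$, Lemma \ref{trivial} shows that the $\cR_j$ cover an open subset of $P\times P$. Hence $P\times P\subset\cR_j$ for some $j$. For fixed $j$ this is a closed condition on $P$. By Baire's theorem, after shrinking $U$, a single $\cR=\cR_j$ contains the set $\Lambda$ of all pairs of points on the same plaque. As $\Lambda$ is a real manifold of dimension $2(\dim S+e)$, we get $\dim\cR\geq\dim S+e$, and both projections of $\cR$ are surjective.

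By \eqref{inv}, $\varpi$ restricts to zero on the general fibre of $\pr_1:\cR\to\oS$, viewed in $\oS$ through $\pr_2$. At a general point of $\cR\cap(U\times U)$ this gives $\dim\cR=\dim S+e$. The components of the general fibres thus form an irreducible covering family of $e$-dimensional subvarieties of $\oS$ on which $\varpi$ vanishes. Let $Z$ be its closure in the Barlet space.

A general member through a general point $s\in U$ coincides near $s$ with the plaque of $s$, so it is determined by $s$. The family therefore consists of the fibres of a fibration $\mu:\oS\dto Z$, and $\ker d\mu=\ker\varpi$ at general points of $U$. The irreducible sets $\cR_\mu$ and $\cR$ have dimension $\dim S+e$ and both contain $\Lambda$, so they are equal. Property 1 follows.

Let $h$ be another fibration with property 1. By countability, $\cR_h$ is the image of some $C'$ as above. By \eqref{inv}, $\varpi$ vanishes on the general fibre of $h$. So $\ker dh\subset\ker d\mu$ on an open set, and $\mu$ factors through $h$.
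\end{proof}

\section{A Viehweg--Zuo metric}\label{svz}

\subsection{The determinant cover}
Let $s\in S^\circ$ and $N=rn$. We identify a non-zero element $\sigma=\tau_1\wedge\dots\wedge\tau_r$ of $\det\cE_s$ with the $m$-canonical form $\det(\tau_j(y_l))$ on $Y_s^r$. Let $W_s$ be a K\"ahler resolution of the cover $\{\alpha\in K_{Y_s^r}:\alpha^m=\sigma\}$. It may be disconnected, and it carries a tautological holomorphic $N$-form $a$. For an orthonormal basis, Hadamard's inequality gives $|\sigma|^2\leq\prod_lb_h(y_l)$. By Lemma \ref{fixed} and homogeneity,
\begin{equation}\label{hadamard}
\|a\|^2:=i^{N^2}\!\int_{W_s}a\wedge\bar a=m\int_{Y_s^r}|\sigma|^{2/m}\leq m\,r^r\,\|\sigma\|^{2/m}.
\end{equation}

The divisor of $\sigma$ does not depend on the choice of $\sigma$, so it is defined on the $r$-th fibre power of $Y$. Take a log resolution of it, and shrink $S^\circ$ so that it has relative normal crossings. The covers are then locally products over the base, and their canonical resolutions fit together. Any local frame $\sigma$ of $\det\cE$ thus yields a smooth proper family $W$, which is K\"ahler over relatively compact subsets of the base.

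The primitive cohomology of degree $N$ of $W$ is a polarised real variation of Hodge structure. Let $\theta$ be its Higgs field. For a tangent vector $v$, the class $x=\theta_v^ja$ is primitive of type $(N-j,j)$, and its Hodge norm is given by $\|x\|^2=|\int x\wedge\bar x|$.

Let $k\geq0$ be the largest integer such that the symmetric tensor $\theta^ka$ is not identically zero. On the total space of the tangent bundle $\pi:T_{S^\circ}\to S^\circ$, put
$$u(v)=\log\|\theta_v^ka\|^2-\tfrac1m\log\|\sigma\|^2.$$
Multiplying $\sigma$ by a unit multiplies $a$ by an $m$-th root of that unit. So $k$ and $u$ do not depend on the frame. The function $e^u$ is continuous, and $u(cv)=u(v)+k\log|c|^2$.

\begin{lemma}\label{psh}
The function $u$ is plurisubharmonic, and $\ddb u\geq\frac1m\pi^*\varpi$. Moreover $u\circ d\pr_1=u\circ d\pr_2$ over a dense open subset of each $C_j$.
\end{lemma}

\begin{proof}
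The map $v\mapsto\theta_v^ka$ is a holomorphic section of the pull-back of a Hodge bundle. By the choice of $k$, its values lie in $\ker\theta$. Griffiths' formula $\langle\Theta_{w\bar w}x,x\rangle=\|\theta_wx\|^2-\|\theta_w^*x\|^2$ shows that the curvature is non-positive on such vectors \cite{Gr}. Hence $\log\|\theta^k_va\|^2$ is plurisubharmonic. The second term of $u$ contributes $\frac1m\pi^*\varpi$.

Over a small open set near a general point of $C_j$, choose corresponding frames $\sigma$ for the two pull-backs of $Y$. The two families $W$ are then bimeromorphic, compatibly with $a$. Over a dense open subset they are both dominated bimeromorphically by a third smooth K\"ahler family. Pull-back to it commutes with $\theta$ and preserves the cup product, which gives the last claim.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{bound}
1. For every compact subset $K$ of $T_S$, the function $u$ is bounded above on $K\cap T_{S^\circ}$.

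2. On a punctured polydisc $\{0<|x_1|<1,\ |x_j|<1\}\subset S^\circ$, the function $u$ is bounded above on the vectors $c_1x_1\partial_{x_1}+\sum_{j>1}c_j\partial_{x_j}$ with all $|c_j|\leq1$ and all $|x_j|\leq\frac12$.
\end{proposition}

\begin{proof}
By \eqref{hadamard}, it is enough to bound $\|\theta_v^ka\|/\|a\|$.

For part 2, each such $v$ is the derivative at $0$ of the map
$$t\mapsto(x_1e^{c_1t},x_2+c_2t,\dots),\qquad |t|<\tfrac14,$$
which takes values in $S^\circ$. By the Schwarz lemma for period maps \cite{GS}, the norm of $\theta_v$ is bounded by a constant depending only on the Hodge numbers.

We prove part 1. Fix a Hermitian metric $\omega$ on $\cX$ and a K\"ahler modification $\cX'\to\cX$, with a K\"ahler form $\eta$ that dominates the pull-back of $\omega$. We use the same letters for the product metrics on $F=\cX_s^r$ and $F'=(\cX'_s)^r$. Write $\dim F=N+l$. Below, $C$ denotes constants independent of $v\in K\cap T_{S^\circ}$. By continuity of $e^u$, we may take $s=\pi(v)$ in a dense open subset of $S^\circ$.

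Near such a point $s$, resolve the fibre product of $(\cX')^r$ and $W$ over $Y^r$, all powers being taken over the base. We obtain a smooth K\"ahler family $\widetilde W$ with holomorphic maps
$$\rho:\widetilde W\to W,\qquad \lambda:\widetilde W\to(\cX')^r\to\cX^r,$$
where $\lambda$ has degree $m$. We also write $\eta$ for the pull-back of $\eta$ to $\widetilde W_s$. Then $\eta\geq\lambda^*\omega$, and $\int\eta^{N+l}$ does not depend on $s$. Let $c>0$ be the $\eta$-volume of the general fibre of $F'\dto Y_s^r$. For every class $y$ of top degree on $W_s$,
\begin{equation}\label{vol}
\int_{\widetilde W_s}\rho^*y\wedge\eta^l=c\int_{W_s}y.
\end{equation}
We have no control on $c$, but it will cancel.

\emph{Step 1: a sup norm.} By Hartogs' theorem, $\sigma$ pulls back to a holomorphic section $\widehat\sigma$ of $(\Omega^N_{\cX^r/S})^{\otimes m}$. Put $A=\sup_F|\widehat\sigma|_\omega^{2/m}$. Since $p$ is smooth and proper over $S$, finitely many product charts cover $\cX^r$ over $\pi(K)$. In these charts the Euclidean norm of $\widehat\sigma$, raised to the power $2/m$, is plurisubharmonic. The mean value inequality, the inequality $\eta\geq\lambda^*\omega$ and \eqref{vol} give
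\begin{equation}\label{sup}
A\leq C\int_F|\widehat\sigma|_\omega^{2/m}\omega^{N+l}\leq C\,i^{N^2}\!\int_{\widetilde W_s}\rho^*(a\wedge\bar a)\wedge\eta^l=C\,c\,\|a\|^2.
\end{equation}

\emph{Step 2: a representative of $\rho^*x$, where $x=\theta^k_va$.} Let $\cA\subset\Omega^N_{\cX^r/S}$ be the saturation of the pull-back of the relative canonical bundle of $Y^r$. It is a line bundle, and $\widehat\sigma$ is a section of $\cA^m$. Write $\iota$ for the inclusion, seen as a section of $\Omega^N_{\cX^r/S}\otimes\cA^{-1}$. Then $\rho^*a=\tau\cdot\lambda^*\iota$, where $\tau$ is a section of $\lambda^*\cA$ with $\tau^m=\lambda^*\widehat\sigma$. In particular $\tau$ is holomorphic.

The map $\tau\lambda^*$ sends forms with values in $\cA^{-1}$ to ordinary forms on $\widetilde W$. It respects the filtrations by forms coming from the base. It therefore commutes with the connecting maps of these filtrations, which are the contractions with the Kodaira--Spencer classes. On $\widetilde W$ this connecting map is $\theta$, and $\theta$ commutes with $\rho^*$. Hence, if $\xi$ is a Dolbeault representative of the Kodaira--Spencer class of $v$ on $F$, the Dolbeault class of $\rho^*x$ is represented by the smooth form
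$$\widetilde x=\pm\,\tau\cdot\lambda^*\big((\xi\lrcorner)^k\iota\big).$$

We obtain $\xi$ by applying $\dbar$ to fixed $C^\infty$ lifts of coordinate vector fields on $S$. Since $p$ is smooth over all of $S$, we have $|\xi|_\omega\leq C$. Let $\widetilde\omega$ be a K\"ahler form on $\widetilde W_s$ and put $\eta_\varepsilon=\eta+\varepsilon\widetilde\omega$. As $\eta_\varepsilon\geq\lambda^*\omega$, we get $|\widetilde x|^2_{\eta_\varepsilon}\leq CA$ at every point.

\emph{Step 3: conclusion.} Let $x_\varepsilon$ be the $\eta_\varepsilon$-harmonic representative of $\rho^*x$. It is $d$-closed, and it minimises the $L^2$ norm in its Dolbeault class. Therefore
$$\Big|\int_{\widetilde W_s}\rho^*(x\wedge\bar x)\wedge\eta_\varepsilon^l\Big|\leq C\int|x_\varepsilon|^2\eta_\varepsilon^{N+l}\leq C\int|\widetilde x|^2\eta_\varepsilon^{N+l}\leq CA\int\eta_\varepsilon^{N+l}.$$
Let $\varepsilon\to0$. By \eqref{vol} and \eqref{sup}, we find $c\|x\|^2\leq CA\leq C\,c\,\|a\|^2$.
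\end{proof}

\section{Orbifold geometry}\label{sorb}

\subsection{Descent to the orbifold base}
Assume that $d=\dim Z>0$. The space $Z$ is of class $\cC$. By flattening and desingularisation \cite[\S1]{Ca04}, we may take for $Z$ a K\"ahler manifold such that $\mu$ sends no divisor of $\oS$ to a subset of codimension two or more. This property is preserved by further blow-ups of $Z$.

Shrink $S^\circ$ so that $\mu:S^\circ\to Z^\circ$ is a surjective submersion with connected fibres onto a Zariski open set. Blow up $Z$ so that $Z-Z^\circ$ is a simple normal crossing divisor. Choose a smooth modification $\beta:S'\to\oS$, isomorphic over $S^\circ$, such that $\mu'=\mu\circ\beta$ is holomorphic.

The connected manifold $S^\circ\times_{Z^\circ}S^\circ$ is dense in $\cR_\mu$, which is the image of some $C_j$. By \eqref{inv}, Lemma \ref{psh} and continuity,
$$\varpi=\mu^*\varpi_Z,\qquad u=u_Z\circ d\mu$$
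for a form $\varpi_Z$ on $Z^\circ$ and a function $u_Z$ on $T_{Z^\circ}$. Using local sections of $\mu$, we see that $\varpi_Z$ is smooth, closed and semi-positive, and that $u_Z$ is plurisubharmonic with $\ddb u_Z\geq\frac1m\pi^*\varpi_Z$. By Proposition \ref{moduli}, $\varpi_Z$ is positive definite at some point.

For a prime divisor $\Gamma\subset Z$, let $m_\Gamma$ be the least multiplicity in $\mu'^*\Gamma$ of a prime divisor $G$ with $\mu'(G)=\Gamma$ and $\beta(G)\not\subset D$. If there is no such $G$, put $m_\Gamma=\infty$. The orbifold base is $(Z,\Delta)$, where
$$\Delta=\sum_\Gamma\big(1-\tfrac1{m_\Gamma}\big)\Gamma.$$
Its support lies in $Z-Z^\circ$. Let $G$ be any prime divisor with $\mu'(G)=\Gamma$, and let $t$ be its multiplicity in $\mu'^*\Gamma$. At a general point of $G$ there are coordinates in which $G=\{x_1=0\}$, $\Gamma=\{z_1=0\}$ and
\begin{equation}\label{local}
\mu'(x)=(x_1^t,x_2,\dots,x_d).
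\end{equation}

\begin{lemma}\label{orbbound}
Near a general point of a component $\Gamma$ of $Z-Z^\circ$, the function $u_Z$ is bounded above on the vectors $c_1z_1^\epsilon\partial_{z_1}+\sum_{j>1}c_j\partial_{z_j}$ with all $|c_j|\leq1$, both for $\epsilon=1$ and for $\epsilon=1-1/m_\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{local}, $d\mu'(x_1\partial_{x_1})=tz_1\partial_{z_1}$ and $d\mu'(\partial_{x_j})=\partial_{z_j}$ for $1<j\leq d$. So Proposition \ref{bound}(2) settles the case $\epsilon=1$.

If $m_\Gamma<\infty$, choose $G$ with $t=m_\Gamma$ and $\beta(G)\not\subset D$. Then $d\mu'(\partial_{x_1})=tz_1^{1-1/t}\partial_{z_1}$. Near a general point of $G$, the vectors $d\beta(\sum c_j\partial_{x_j})$ stay in a compact subset of $T_S$, and Proposition \ref{bound}(1) applies.
\end{proof}

\subsection{Proof of Theorem \ref{family}}

\begin{lemma}\label{big}
Let $\pi:\cV\to T$ be a vector bundle on a connected compact K\"ahler manifold, and let $T^\circ$ be a dense Zariski open set. Let $\gamma$ be a smooth closed semi-positive $(1,1)$-form on $T^\circ$ which is positive definite at some point. Let $w\not\equiv-\infty$ be plurisubharmonic on $\cV|_{T^\circ}$, with
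$$w(cv)=w(v)+k\log|c|^2,\qquad \ddb w\geq\pi^*\gamma,$$
where $k\geq0$ is an integer. Assume that $w$ is locally bounded above on $\cV$ over the general point of each divisor contained in $T-T^\circ$.

Then $T$ is projective. Moreover, for every line bundle $H$ on $T$, we have $H^0(T,\Sym^q\cV^*\otimes H^{-1})\neq0$ for some $q>0$.
\end{lemma}

\begin{proof}
By the removable singularity theorems, $w$ extends plurisubharmonically to $\cV$: first where it is bounded above, then across codimension two. If $k=0$, then $w$ is a plurisubharmonic function on $T$. It is then constant, which contradicts the assumption on $\gamma$. So $k>0$.

The function $w$ defines a singular metric on the bundle $\cO(k)$ over the space $\mathbb P$ of lines in $\cV$. Its curvature current is positive and dominates $\pi^*\gamma$ over $T^\circ$. Thus $\gamma$ has finite mass. By the Skoda--El Mir theorem, its extension by zero is a closed positive current $\widetilde\gamma$ on $T$.

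Since $\int_{T^\circ}\gamma^{\dim T}>0$, the class of $\widetilde\gamma$ is big \cite[Theorem 4.7]{Bo}. Hence $c_1(\cO(1))-\pi^*\alpha$ is pseudo-effective for some K\"ahler class $\alpha$ on $T$. On the other hand, $c_1(\cO(1))+C\pi^*\alpha$ is K\"ahler for large $C$. A positive combination of these two classes shows that $\cO(1)$ is big. So $\mathbb P$ and $T$ are Moishezon, and therefore projective. The last claim is Kodaira's lemma.
\end{proof}

By Proposition \ref{moduli}, it remains to prove, when $d>0$, that $Z$ is projective and that $\mu$ is of general type. By Lemma \ref{orbbound} with $\epsilon=1$, Lemma \ref{big} applies to $u_Z$ on $T_Z(-\Log(Z-Z^\circ))$. So $Z$ is projective.

Let $\delta:Z'\to Z$ be a Kawamata cover adapted to $\Delta$, and let $\delta^*\Omega^1(Z,\Delta)$ be the orbifold cotangent bundle of \cite{CP}. Its dual coincides with $\delta^*T_Z$ over $Z^\circ$. Over a general point of $\Gamma$, this dual has the frame $z_1^{1-1/m_\Gamma}\partial_{z_1},\partial_{z_2},\dots,\partial_{z_d}$. So Lemmas \ref{orbbound} and \ref{big} apply to it. For an ample line bundle $H$ on $Z$, they give a non-zero morphism
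$$\delta^*H\to\otimes^q\,\delta^*\Omega^1(Z,\Delta).$$
By \cite[Theorem 7.11]{CP}, the existence of such a morphism from a big line bundle, on a smooth projective orbifold pair, implies that $K_Z+\Delta$ is big.

Finally, let $j$ be sufficiently divisible. We claim that every section of $j(K_Z+\Delta)$ pulls back to a section of $\cL_\mu^j$. It is enough to check this at the general point of each prime divisor $G\subset\oS$. This is clear if $G$ dominates $Z$. Otherwise $G$ maps onto a divisor $\Gamma$, and by \eqref{local} a local generator of $j(K_Z+\Delta)$ pulls back to a constant multiple of
$$\Big(x_1^{t/m_\Gamma}\,\frac{dx_1}{x_1}\wedge dx_2\wedge\dots\wedge dx_d\Big)^{\otimes j}.$$
This form is always logarithmic. It is holomorphic if $G\not\subset D$, since then $t\geq m_\Gamma$. The claim follows, and so $\kappa(\oS,\cL_\mu)\geq d$. \qed

\subsection{Proof of the isotriviality criterion}\label{sproof}
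Take $\oS=\oX$, and let $p:\cX\to\oX$ be the family of Lemma \ref{basechange}. Let $g:Y\to\oX$ be a K\"ahler model of its relative rational quotient, pulled back from that of $\overline f$. By Theorem \ref{gmm}, Theorem \ref{family} applies. By property 2, $\mu$ factors through $\overline f$. We record what this gives without any specialness assumption.

\begin{corollary}\label{cor}
For every regular foliation with compact leaves on $X$, the moduli fibration of the rational quotients of the leaves has the form $\nu\circ\overline f$. It is either constant or of general type for $(\oX,D)$.
\end{corollary}

Assume now that the orbifold base is special. Then $Z$ is a point, so some $C_j$ maps onto $\oX\times\oX$. Fix a very general $x_1\in X$, and put $R=Y_{x_1}$. Some component of $\pr_1^{-1}(x_1)\subset C_j$ meets $C_j^\circ$ and is mapped onto $\oX$ by $\pr_2$.

Let $x\in X$ be arbitrary. In that component, choose a holomorphic disc $\mathbb D$ which is centred over $x$, passes through a very general point, and lies in $C_j^\circ$ away from its centre. The universal cycle gives a meromorphic map $\rho:\cX_{\mathbb D}\dto R$. It induces the rational quotient of $\cX_t$ for all but countably many $t\in\mathbb D$. Part 1 of Theorem \ref{main} thus follows from the next lemma.

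\begin{lemma}
The map $\rho$ induces the rational quotient of $\cX_0$.
\end{lemma}

\begin{proof}
Resolve $\Psi=(\rho,t):\cX_{\mathbb D}\dto R\times\mathbb D$ by blow-ups with smooth centres. The fibres of this modification are rationally chain connected. Let $I\subset R\times\mathbb D$ be the total transform of the indeterminacy set. Then $I$ is analytic, and its slice $I_0\subset R$ is covered by rational curves. As $R$ is not uniruled, $I_0\neq R$. Over the complement of $I$, the map $\Psi$ is holomorphic, proper and surjective.

So $\rho_0:\cX_0\dto R$ is dominant and almost holomorphic. For general $y\in R$, the map $\Psi$ is a proper submersion over a neighbourhood of $(y,0)$. Almost all of its fibres there are rationally chain connected. By countability and compactness of the components of the Barlet space of $\cX$, any two points of $\rho_0^{-1}(y)$ are then joined by a chain of rational curves in $\cX_0$.

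Conversely, a very general $y$ lies on no rational curve of $R$. So a rational curve of $\cX_0$ which meets $\rho_0^{-1}(y)$ is contained in it. Thus $\rho_0^{-1}(y)$ is a full equivalence class.
\end{proof}

For part 2, take $Y=\cX$, which is K\"ahler. Choose $m\geq2$ such that $mK$ is globally generated on the general leaf. No blow-up is then needed in \S\ref{swp}, and $E=0$. As before, $Z$ is a point, so $\varpi=0$. By Proposition \ref{curv}, the Kodaira--Spencer map of $p$ vanishes on $S^\circ$. After shrinking $S^\circ$ so that $h^1(T_{\cX_s})$ is constant, $p$ is locally trivial over $S^\circ$. The local trivialisations preserve the class induced by the K\"ahler form of $\cX$, since this class is locally constant.

By semicontinuity of the plurigenera, no fibre over $X$ is uniruled. Non-uniruled compact manifolds with a K\"ahler class have a Hausdorff coarse moduli space \cite{Fu84}. The moduli map of $p$ is continuous on $X$ and constant on the dense subset $S^\circ$, so it is constant. \qed

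\section{Three examples}

These examples show that the remaining hypotheses of Theorem \ref{main} are needed.

\begin{example}
The twistor space of a K3 surface is a compact threefold with a submersion onto $\mathbb P^1$. The fibres are K3 surfaces, and the general ones are not bimeromorphic to each other. So class $\cC$ cannot be omitted, even if all the leaves are K\"ahler.
\end{example}

\begin{example}
Let $T$ be a K3 surface, let $X$ be the blow-up of $T\times T$ along the diagonal, and let $X\to T$ be a projection. The base is special, and the leaves are the blow-ups of $T$ at one point. Since $\mathrm{Aut}(T)$ is countable, two very general leaves are not isomorphic. So part 2 fails for non-minimal leaves.
\end{example}

\begin{example}
Blow up the base points of a general pencil of plane cubics, and remove the twelve nodes of the singular fibres. The resulting foliation is regular and has no multiple fibres. Its base is $\mathbb P^1$, and all but twelve leaves are compact, but it is not isotrivial. So all the leaves must be compact.
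\end{example}

\section{Appendix: proof of Proposition \ref{curv}}

We work locally over $S^\circ$. Let $\fY\to Y$ be the orbifold obtained by extracting an $m$-th root of each component $E_j$ of $E$. It is smooth and proper over the base. It is K\"ahler for the form $\omega=\omega_Y+\varepsilon\,\ddb\sum_j|s_{E_j}|^{2/m}$, with $\varepsilon$ small. Stokes' formula, the K\"ahler identities and Hodge theory hold on its fibres as they do on manifolds.

On $\fY$ the divisor $E/m$ is integral. So $L=(m-1)(K_{Y/S}-E/m)$ is a line bundle, with $mL=(m-1)M$, and
$$K_{\fY/S}+L=M+E',\qquad E'=\tfrac1mE+\big(1-\tfrac1m\big)E_{red}.$$
Since $0\leq\lfloor E'\rfloor\leq E$, we have $H^0(\fY_s,K+L)=\cE_s$. A metric $h$ on $\cE$ induces a quotient metric $\varphi_M$ on $M$, and the metric $\varphi=(1-\frac1m)\varphi_M$ on $L$. Then $T(h)$ is the $L^2$ metric defined by $\varphi$. In particular $T$ depends smoothly on $(s,h)$. By the proof of Lemma \ref{fixed}, its differential in $h$ has norm at most $1-\frac1m$ at the fixed point. The implicit function theorem shows that the fixed point is smooth in $s$. From now on, $h$ is this fixed point.

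\medskip
\emph{Step 1: representatives.} Restrict to a disc with coordinate $t$, such that $v=\partial_t$ at $t=0$. Choose a holomorphic frame $\tau_1,\dots,\tau_r$ of $\cE$ whose Gram matrix is $\mathrm{diag}(1-\lambda_j|t|^2)+O(|t|^3)$. The $\lambda_j$ are the eigenvalues of the curvature in the direction $v$.

A representative of a section $\tau$ of $\cE$ is a smooth $L$-valued $(n,0)$-form $\widehat\tau$ on $\fY$ which restricts to $\tau$ on the fibres. Write
$$\dbar\widehat\tau=dt\wedge\eta,\qquad\partial^\varphi\widehat\tau=dt\wedge\nu,\qquad\omega\wedge\widehat\tau=dt\wedge\zeta.$$
The restrictions of $\eta,\nu,\zeta$ to the fibres are well defined, and satisfy $\omega\wedge\eta=-\dbar\zeta$. Put $\epsilon_n=i^{n^2}$. Berndtsson \cite[\S4]{Be} obtains from Stokes' formula that $\partial_t\langle\tau,\tau'\rangle=\int\epsilon_n\nu\wedge\overline{\tau'}e^{-\varphi}$ for holomorphic $\tau'$, and that
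\begin{equation}\label{bern}
\begin{split}
\ddb\|\tau\|^2={}&\Big(\|\nu\|^2+\int\epsilon_n\eta\wedge\bar\eta\,e^{-\varphi}\Big)\,i\,dt\wedge d\bar t\\
&-g_*\big(\epsilon_n\,\ddb\varphi\wedge\widehat\tau\wedge\overline{\widehat\tau}\,e^{-\varphi}\big).
\end{split}
\end{equation}
No positivity of $\varphi$ is needed for this.

Replacing $\widehat\tau$ by $\widehat\tau+dt\wedge\gamma$ changes $\zeta$ by $\omega\wedge\gamma$, and $\nu$ by $-\partial^\varphi\gamma$. On a fibre, $\gamma\mapsto\omega\wedge\gamma$ is a bijection from $(n-1,0)$-forms to $(n,1)$-forms, and
\begin{equation}\label{kahler}
\dbar^*(\omega\wedge\gamma)=i\,\partial^\varphi\gamma.
\end{equation}

Let $\tau=\tau_j$. First arrange that $\zeta=0$ on $\fY_0$. By the choice of frame, $\nu$ is orthogonal to the holomorphic forms on $\fY_0$. So $\nu=\dbar^*\dbar\chi$ for some $\chi$. Modify $\widehat\tau$ again, using the form $\gamma$ defined by $\omega\wedge\gamma=i\dbar\chi$. We obtain a representative $\widehat\tau_j$ such that, on $\fY_0$, the form $\nu_j$ is zero and $\zeta_j$ is $\dbar$-exact. Then $\eta_j$ is primitive, so $\int\epsilon_n\eta_j\wedge\bar\eta_je^{-\varphi}=-\|\eta_j\|^2$.

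\medskip
\emph{Step 2: positivity.} Let $e_j$ be the section of $M$ corresponding to $\tau_j$. Along $\fY_0$,
$$\ddb\varphi_M=\Omega+\frac{\sum\lambda_l|e_l|^2}{\sum|e_l|^2}\,i\,dt\wedge d\bar t,\qquad\Omega=\ddb\log\sum|e_l|^2\geq0.$$
Put $\lambda=\min\lambda_l$. Define $I_j\geq0$ by $g_*(\epsilon_n\Omega\wedge\widehat\tau_j\wedge\overline{\widehat\tau_j}e^{-\varphi})=I_j\,i\,dt\wedge d\bar t$ at $t=0$. Then \eqref{bern} gives
\begin{equation}\label{ineq}
\lambda_j\geq\|\eta_j\|^2+\big(1-\tfrac1m\big)(I_j+\lambda).
\end{equation}
Choosing $j$ with $\lambda_j=\lambda$, we get $\lambda\geq0$. Thus $\varpi\geq0$.

\medskip
\emph{Step 3: the null directions.} Suppose that $\varpi(v,\bar v)=0$. Then all $\lambda_j$ vanish, and \eqref{ineq} gives $\eta_j=0$ on $\fY_0$ and $I_j=0$. The first equality says that $\widehat\tau_j$ is a holomorphic section of $(\Omega^n_\fY\otimes L)|_{\fY_0}$. The second says that $d(e_l/e_{l'})\wedge\widehat\tau_j=0$ along $\fY_0$, wherever $e_{l'}\neq0$.

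Along $\fY_0$, the form $\partial^{\varphi_M}e_l$ is a combination of the differentials of these ratios. Together with $\nu_j=0$, this gives $\partial^{\varphi+\varphi_M}(e_l\widehat\tau_j)=0$ along $\fY_0$. Now write
$$e_l\widehat\tau_j-e_j\widehat\tau_l=dt\wedge\gamma_{jl},$$
which is possible since the left side vanishes on the fibres. On $\fY_0$ we have $\partial^{\varphi+\varphi_M}\gamma_{jl}=0$. By \eqref{kahler} for $L+M$, the form $\omega\wedge\gamma_{jl}$ is $\dbar^*$-closed. It equals $e_l\zeta_j-e_j\zeta_l$, so it is also $\dbar$-exact. Hence it vanishes, and $\gamma_{jl}=0$ on $\fY_0$.

The $e_j$ have no common zero. The quotients $\widehat\tau_j/e_j$ therefore glue, along $\fY_0$, to a holomorphic section of $\Omega^n_\fY\otimes L\otimes M^{-1}=T_\fY(E')$ which lifts $\partial_t$. Its image in $T_Y|_{Y_0}$ has poles bounded by $\lfloor E'\rfloor\leq E$. The existence of such a lift means that the Kodaira--Spencer class of $v$ vanishes in $H^1(Y_0,T_{Y_0}(E_0))$. \qed

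\end{document}
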